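\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\MCG}{\mathrm{Mod}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\h}{\mathbf{h}}

\begin{document}

\title[Two multitwists acting on the loop graph]{Groups generated by two multitwists and their action on the loop graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be an infinite-type surface with a marked point $p$. We determine which elements of a group generated by two positive multitwists $T_\alpha,T_\beta$ are loxodromic on the loop graph $L(S;p)$, and we compute their weights. No bound on intersection numbers, exponents or complementary regions is needed. If $p$ lies in a $2m$-gon whose sides belong to an infinite component of the configuration graph, then every element not conjugate to a power of a generator is loxodromic of weight $m$, with a single exception: the conjugates of powers of $T_\alpha T_\beta$ are elliptic for the Dynkin diagram $D_\infty$ with all exponents equal to one. This answers a question of Morales and Valdez. Outside the exceptional case, the Bass--Serre tree of the group embeds quasi-isometrically in $L(S;p)$. We also classify the elements given by Penner's construction.
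\end{abstract}

\maketitle

\section{Introduction}

Fix a connected orientable surface $S$ of infinite type and a marked point $p\in S$. The mapping class group $\MCG(S;p)$ acts on the loop graph $L(S;p)$, which is Gromov hyperbolic and unbounded \cite{AFP17,BW23}. Bavard and Walker \cite{BW23} attach to every loxodromic element a positive integer, its \emph{weight}, which generalizes the number of prongs of a pseudo-Anosov map at $p$. The main families of loxodromic elements in the literature are the following.
\begin{enumerate}
\item Pseudo-Anosov maps of finite-type subsurfaces containing $p$ \cite{BW23}.
\item Bavard's example \cite{Bav16}, and the maps built from shifts by Abbott, Miller and Patel \cite{AMP25} and by Patel and Taylor \cite{PT22}. Abbott and Pham \cite{AP26} recently showed that maps built from shifts realize every weight.
\item The products of multitwists of Morales and Valdez \cite{MV22}, based on work of Thurston \cite{Thu88}, Veech \cite{Vee89} and Hooper \cite{Hoo15}.
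\end{enumerate}

Morales and Valdez start from multicurves $\alpha$ and $\beta$ that fill $S$. They assume that the configuration graph has bounded degree, that the complementary regions are polygons or once-punctured polygons with a bounded number of sides, and that $p$ lies in a $2m$-gon. They prove that every \emph{positive} word in $T_\alpha$ and $T_\beta^{-1}$ involving both letters is loxodromic of weight $m$. They ask about the other elements of $\langle T_\alpha,T_\beta\rangle$, and in particular about $T_\alpha T_\beta$.

In this article we classify all the elements of the group, and we drop the filling hypothesis and both boundedness hypotheses. Let $\alpha=\{\alpha_i\}_{i\in I}$ and $\beta=\{\beta_j\}_{j\in J}$ be any two multicurves in minimal position. Choose positive integers $n_v$, $v\in I\sqcup J$, possibly unbounded, and form the products of right Dehn twists
$$
T_\alpha=\prod_{i\in I}T_{\alpha_i}^{n_i},\qquad T_\beta=\prod_{j\in J}T_{\beta_j}^{n_j}.
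$$
Let $D$ be the complementary region of $\alpha\cup\beta$ that contains $p$. When $D$ is a polygon, let $\cG_p$ be the component of the configuration graph that contains the curves along its sides.

The graph $D_\infty$ is a ray $c_0,c_1,c_2,\dots$ with two leaves $c',c''$ attached to $c_0$. We call the pair $(T_\alpha,T_\beta)$ \emph{exceptional} if $\cG_p=D_\infty$ and $n_v=1$ for every vertex $v$ of $\cG_p$. For an example, take an infinite chain of curves in the Loch Ness monster, replace its first curve by two parallel copies, and put $p$ between them.

\begin{theorem}\label{THM:Main}
Let $G=\langle T_\alpha,T_\beta\rangle<\MCG(S;p)$.
\begin{enumerate}
\item If $D$ is not a polygon, then $G$ has bounded orbits in $L(S;p)$.
\item If $D$ is a $2m$-gon and $\cG_p$ is infinite, then $G$ is free of rank two. An element $f\in G$ is loxodromic of weight $m$ unless
\begin{enumerate}
\item $f$ is conjugate in $G$ to a power of $T_\alpha$ or of $T_\beta$, or
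\item the pair is exceptional and $f$ is conjugate in $G$ to a power of $T_\alpha T_\beta$.
\end{enumerate}
In these two cases $f$ is elliptic.
\end{enumerate}
\end{theorem}

\begin{remark}
If $D$ is a polygon and $\cG_p$ is finite, then $G$ preserves the finite-type subsurface filled by the curves of $\cG_p$. This is the classical setting of \cite{Thu88,Vee89}, and we do not return to it.
\end{remark}

The exception cannot occur under the hypotheses of \cite{MV22}. So their question has a positive answer, once the conjugates of powers of the generators are set aside.

\begin{corollary}\label{COR:Question}
Suppose that every complementary region of $\alpha\cup\beta$ is a polygon or a once-punctured polygon, with finitely many sides, and that $D$ is a $2m$-gon. Then every element of $G$ not conjugate to a power of $T_\alpha$ or $T_\beta$ is loxodromic of weight $m$. In particular this holds for $T_\alpha T_\beta$.
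\end{corollary}

Our estimates are uniform over the group. An \emph{alternating word of length $2k$}, $k\geq1$, is a word
\begin{equation}\label{EQ:Word}
w=T_\alpha^{e_{2k}}T_\beta^{e_{2k-1}}\cdots T_\alpha^{e_2}T_\beta^{e_1},\qquad e_1,\dots,e_{2k}\in\Z\setminus\{0\}.
\end{equation}

\begin{theorem}\label{THM:Tree}
Suppose that $D$ is a polygon, $\cG_p$ is infinite and the pair is not exceptional. There are loops $\ell_\alpha$ and $\ell_\beta$, fixed by $T_\alpha$ and $T_\beta$ respectively, and a constant $C>0$ such that
$$
d(\ell_\beta,w\ell_\alpha)>k/C-1
$$
for every alternating word $w$ of length $2k$. Hence the Bass--Serre tree of $\langle T_\alpha\rangle*\langle T_\beta\rangle$ embeds equivariantly and quasi-isometrically in $L(S;p)$.
\end{theorem}

For curve graphs of finite-type surfaces, Loa \cite{Loa21} obtained embeddings of this kind when the two multicurves are far apart.

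The theorem of Morales and Valdez also extends in the direction of Penner's construction \cite{Pen88}, where each factor may twist only some of the curves.

\begin{theorem}\label{THM:Penner}
Let $f$ be a finite product of multitwists, each of which is either along $\alpha$ with non-negative exponents or along $\beta$ with non-positive exponents. Delete from $\alpha$ and $\beta$ the curves whose exponent is zero in every factor. If $D$ is now a $2m$-gon, then $f$ is loxodromic of weight $m$, with stable translation length at least $1/(2m)$. Otherwise $f$ is elliptic.
\end{theorem}

\emph{About the proofs}. In \cite{MV22} the multitwists are affine for a flat structure defined by a positive eigenfunction of the adjacency operator. Such a function need not exist when degrees are unbounded. Moreover, Hooper's results on straight-line flows, which are used there, exclude the eigendirections of $T_\alpha T_\beta$.

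We replace the eigenvalue equation by an inequality. The multitwists become only piecewise affine, but the flat surface can then be given \emph{finite area}. Invariant cones provide hyperbolicity, as for linked twist maps \cite{Woj80,Prz83}. Poincar\'e's recurrence argument then forces rays issuing from $p$ to come back and pass close to $p$. These returns give lower bounds on distance through nested sets of rays, in the spirit of Bavard's argument \cite{Bav16}. Dynkin diagrams enter through the spectral radius, as they do in Leininger's work on finite-type surfaces \cite{Lei04}.

\emph{Outline}. Section~\ref{SEC:Prelim} fixes notation and recalls what we need from \cite{BW23}. Section~\ref{SEC:Flat} builds the flat surfaces. Section~\ref{SEC:Proofs} gives a criterion for being loxodromic and deduces the results above.

\section{Preliminaries}\label{SEC:Prelim}

\subsection{Multicurves}
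Surfaces have no boundary. A \emph{curve} is a simple closed curve in $S\setminus\{p\}$ that bounds neither a disc nor a once-punctured disc there. A \emph{multicurve} is a locally finite family of disjoint, pairwise non-isotopic curves. We fix a complete hyperbolic metric of the first kind on $S\setminus\{p\}$ with a cusp at $p$, and we realize $\alpha$ and $\beta$ by geodesics. They are then locally finite and in minimal position.

The \emph{configuration graph} has vertex set $I\sqcup J$ and one edge from $i$ to $j$ for each point of $\alpha_i\cap\beta_j$. All its degrees are finite. Cut $S$ along $\alpha\cup\beta$ and let $D$ be the piece containing $p$. We call $D$ a \emph{polygon} if it is a compact disc. It then has $2m\geq2$ sides, which lie alternately on $\alpha$ and on $\beta$.

\subsection{The loop graph and its boundary}
The vertices of $L(S;p)$ are the \emph{loops}, that is, the simple geodesics with both ends at $p$. Disjoint loops are adjacent. The \emph{completed ray graph} is defined in the same way using all simple geodesics issuing from $p$. Those that converge to another end of $S$ are called \emph{short rays}.

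\begin{theorem}[Bavard--Walker \cite{BW23}]\label{THM:BW}
One component of the completed ray graph, the main component, contains all loops and short rays. The inclusion of $L(S;p)$ in it is a quasi-isometry. The other components are cliques, and they correspond bijectively and equivariantly to the points of the Gromov boundary of $L(S;p)$. The two cliques fixed by a loxodromic element are finite and have the same cardinality.
\end{theorem}

This cardinality is the \emph{weight} of the element.

Write $S\setminus\{p\}=\HH^2/\Gamma$ in the upper half-plane model, so that $\infty$ lies over $p$ and its stabilizer is generated by $z\mapsto z+1$. A mapping class has lifts that fix $\infty$. Such a lift normalizes $\Gamma$, commutes with $z\mapsto z+1$, and extends to a homeomorphism of $\R\cup\{\infty\}$ that is increasing on $\R$ \cite{CC15,BW23}. A \emph{translate} always means a translate by $\Gamma$.

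A point $\xi\in\R$ represents the projection of the geodesic $(\infty,\xi)$. We say that $\xi$ \emph{crosses} $\eta$ if some translate of $(\infty,\xi)$ meets $(\infty,\eta)$ transversally. This relation is symmetric, open in $\R\times\R$, and preserved by lifts of mapping classes that fix $\infty$. The points that do not cross themselves represent the vertices of the completed ray graph. Two distinct vertices are adjacent exactly when their representatives do not cross.

\subsection{The polygon seen from the cusp}
For a lift $\delta$ of a curve, write $\delta_-<\delta_+$ for its endpoints and put $[\delta]=[\delta_-,\delta_+]\subset\R$. These endpoints are not parabolic fixed points, and distinct lifts share no endpoint. So for two lifts of $\beta$ the intervals are either nested or disjoint.

Suppose that $D$ is a $2m$-gon. Its lift at $\infty$ is convex. From left to right, the sides of this lift lie on geodesics
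$$
\dots,\ \beta^b,\ \alpha^b,\ \beta^{b+1},\ \alpha^{b+1},\ \dots\qquad(b\in\Z),
$$
where $\alpha^b$ is a lift of $\alpha$ and $\beta^b$ is a lift of $\beta$. We have $\alpha^{b+m}=\alpha^b+1$, $\beta^{b+m}=\beta^b+1$ and
\begin{equation}\label{EQ:Order}
\beta^b_-<\alpha^{b-1}_+<\alpha^b_-<\beta^b_+<\beta^{b+1}_-<\alpha^b_+ .
\end{equation}
Each $[\beta^b]$ is maximal among the intervals of lifts of $\beta$.

\begin{lemma}\label{LEM:Spirals}
The points $\alpha^b_-$ cross neither themselves nor each other. There are loops $\ell_\alpha$ and $\ell_\beta$, disjoint from $\alpha$ and $\beta$ respectively, such that $\ell_\alpha$ does not cross $\alpha^0_-$.
\end{lemma}

\begin{proof}
Choose thin disjoint one-sided collars of the curves of $\alpha$. Run disjoint arcs in $D$ from $p$ to the collars along its $m$ sides on $\alpha$. Continue each arc by turning right and spiralling towards the curve. Spirals in a common collar can be drawn parallel. We obtain disjoint simple rays whose lifts from $\infty$ end at the points $\alpha^b_-$, which proves the first claim.

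Let $\ell_\alpha$ follow the arc for $b=0$, go once around the outside of its collar, and return on the other side of the arc. It is essential and misses both $\alpha$ and the spiral for $b=0$. The loop $\ell_\beta$ is built in the same way.
\end{proof}

\section{A piecewise affine Hooper--Thurston--Veech construction}\label{SEC:Flat}

Throughout this section $D$ is a $2m$-gon and $\cG_p$ is infinite.

\subsection{Heights}
Let $A$ be the adjacency operator of $\cG_p$, with edges counted with multiplicity. For a finite connected subgraph $K$, let $\lambda_K$ be the Perron--Frobenius eigenvalue of the operator $\varphi\mapsto(n_v(A_K\varphi)(v))_{v\in K}$. Thus
$$
\lambda_K=\max_{\varphi\neq0}\frac{\langle A_K\varphi,\varphi\rangle}{\sum_v\varphi(v)^2/n_v}.
$$
Put $\lambda_*=\sup_K\lambda_K\in(0,\infty]$.

\begin{lemma}\label{LEM:Spectral}
We have $\lambda_*\geq2$, and $\lambda_*>2$ unless the pair is exceptional. If $\cG_p=D_\infty$, then every polygon or once-punctured polygon adjacent to its curves has sides only on $c'$, $c''$ and $c_0$.
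\end{lemma}

\begin{proof}
The number $\lambda_K$ is at least the spectral radius of $K$. Since $\cG_p$ contains arbitrarily long paths, $\lambda_*\geq2$. The affine Dynkin diagrams, including the double edge $\widetilde A_1$, have spectral radius $2$ \cite{Smi70}. If $\cG_p$ contains one, then any larger finite connected subgraph shows that $\lambda_*>2$.

Suppose it contains none. Excluding $\widetilde A_n$ and $\widetilde D_n$ leaves a tree with at most one branch vertex, of degree three. Excluding $\widetilde E_8$ then leaves a ray, a line or $D_\infty$.

The sides of a polygon trace a closed walk in $\cG_p$. This walk can reverse direction only at a vertex of degree one, because a side whose two ends are the same intersection point is a whole curve. A closed walk in a tree reverses direction at every leaf of the subtree that it spans, and there are at least two such leaves. Applied to $D$, this rules out the ray and the line. For $D_\infty$ it proves the last claim.

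Finally, suppose that $\cG_p=D_\infty$ and $n_v\geq2$ for some vertex $v$. Define
\begin{equation}\label{EQ:h0}
\h_0(c')=\h_0(c'')=\tfrac12,\qquad \h_0(c_k)=1\quad(k\geq0).
\end{equation}
Let $\varphi$ agree with $\h_0$ up to $c_R$, decrease linearly to $0$ at $c_{2R}$, and vanish afterwards. Then
$$
2\sum\varphi^2-\langle A\varphi,\varphi\rangle=\sum_k\big(\varphi(c_k)-\varphi(c_{k+1})\big)^2=1/R .
$$
For large $R$ we have $\varphi(v)\geq\frac12$, so
$$
2\sum_u\varphi(u)^2/n_u\leq2\sum\varphi^2-\tfrac14<\langle A\varphi,\varphi\rangle .
$$
Hence $\lambda_*>2$.
\end{proof}

\begin{lemma}\label{LEM:Heights}
If $0<\lambda<\lambda_*$, there is a positive function $\h$ on the vertices of $\cG_p$ such that
$$
n_v(A\h)(v)\geq\lambda\h(v)\ \text{ for all }v,\qquad\sum_{\text{edges }ij}\h(i)\h(j)<\infty .
$$
\end{lemma}

\begin{proof}
Choose $K$ with $\lambda_K\geq\lambda$, and let $\h$ be a positive eigenvector on $K$. List the other vertices as $v_1,v_2,\dots$ so that each $v_k$ has a neighbour $v_k'$ in $K\cup\{v_1,\dots,v_{k-1}\}$. Put
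$$
\h(v_k)=\min\{\h(v_k')/\lambda,\ 2^{-k}/\deg v_k\}.
$$
The inequality holds at every vertex. The series converges because $\h$ is bounded and $\sum_v\h(v)\deg v<\infty$.
\end{proof}

\subsection{The flat surface}
Let $\h$ be any positive function on the vertices of $\cG_p$. As in \cite{Thu88,Hoo15,MV22}, take one rectangle of width $\h(j)$ and height $\h(i)$ for each edge $ij$ of $\cG_p$. Glue the rectangles in the pattern dual to $\alpha\cup\beta$, and remove their corners. The result is a half-translation surface $X$.

We identify $X$ with the union of $D\setminus\{p\}$ and a thin open regular neighbourhood of the curves of $\cG_p$. The curves of $\alpha$ and $\beta$ in $\cG_p$ become the cores of the horizontal and vertical cylinders, and $p$ becomes a cone point of angle $m\pi$. Twists about curves outside $\cG_p$ can be supported away from $X$.

Put $\lambda_v=n_v(A\h)(v)/\h(v)$. The restrictions of $T_\alpha^e$ and $T_\beta^e$ to $X$ are isotopic, relative to the boundaries of the cylinders, to the \emph{shears}
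$$
(x,y)\mapsto(x+e\lambda_iy,\ y),\qquad(x,y)\mapsto(x,\ y-e\lambda_jx),
$$
written here on the cylinders of $\alpha_i$ and $\beta_j$ respectively. The shears are area-preserving homeomorphisms of $X$. If $\h$ comes from Lemma~\ref{LEM:Heights}, then $X$ has finite area and every $\lambda_v$ is at least $\lambda$.

Let $\widetilde X\subset\HH^2$ be the component of the preimage of $X$ that contains a horoball at $\infty$, and let $\Gamma_X<\Gamma$ be its stabilizer. We add to $\widetilde X$ the point $\tilde p=\infty$ and its $\Gamma_X$-orbit, as cone points of infinite angle. We lift a horizontal (respectively vertical) shear so that it fixes the horizontal (respectively vertical) edges at $\tilde p$. We lift the corresponding multitwist to $\HH^2$ so that it is the identity near $\infty$. The two lifts induce the same automorphism of $\Gamma_X$, and we use one symbol for both.

Rescale $\h$ so that it is at least $3$ on the curves along $\partial D$. Let $E_b$ be the horizontal edge at $\tilde p$ that crosses $\beta^b$. \emph{Chart $b$} is the flat chart at $\tilde p$ on the square $[-1,1]^2$, slit along the negative $y$-axis, in which $E_b$ and $E_{b+1}$ run along the positive and negative $x$-axes. In this chart put
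$$
\Delta_b=\{|y|\leq x\leq1\},\qquad\nabla_b=\{|x|\leq y\leq1\}.
$$
Then $\Delta_{b+1}=\{|y|\leq-x\leq1\}$. We carry these charts to the other cone points by $\Gamma_X$.

\subsection{Gentle and steep paths}
A piecewise linear path in $\widetilde X$ is \emph{$r$-gentle} if it is locally the graph of an $r$-Lipschitz function $y=\varphi(x)$. It may pass through a cone point, provided that it arrives and leaves through the half-planes $\{x>0\}$ of two different charts. Its \emph{width} is the total variation of $x$ along it. Exchanging $x$ and $y$ defines \emph{$r$-steep} paths and their \emph{height}. We omit $r$ when $r=1$.

\begin{definition}
Let $1<\kappa\leq2$. An alternating word $g$ is a \emph{$\kappa$-block} if the following hold.
\begin{enumerate}
\item $g$ sends every gentle path to a $\kappa^{-1}$-gentle path at least $\kappa$ times as wide.
\item $g^{-1}$ sends every steep path to a $\kappa^{-1}$-steep path at least $\kappa$ times as high.
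\item There is an integer $s(g)$ such that, for every $b$, $g$ sends gentle paths leaving $\tilde p$ in $\Delta_b$ to paths leaving $\tilde p$ in $\Delta_{b+s(g)}$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{LEM:Blocks}
\leavevmode
\begin{enumerate}
\item If $\lambda_v\geq\lambda>2$ for all $v$, then every alternating word is a $\kappa$-block, with $\kappa=\min\{2,\lambda-1\}$.
\item Let $w$ be an alternating word whose exponents are neither all $1$ nor all $-1$. There are $\lambda\in(0,2)$ and $\kappa>1$ such that $w$ is a $\kappa$-block whenever $\lambda_v\geq\lambda$ for all $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a path that is locally a graph over $x$, and apply the shear $T_\beta^e$. The off-diagonal entry of this shear has the same sign $\epsilon$ on every cylinder. Suppose that the slopes $u=dy/dx$ of the path satisfy $\epsilon u\geq-r$, where $0\leq r<|e|\lambda$. Then the new slopes satisfy $\epsilon u'\geq|e|\lambda-r>0$. Put $r'=1/(|e|\lambda-r)$. The image is $r'$-steep, its slopes $dx/dy$ have sign $\epsilon$, and its height is at least $1/r'$ times the original width.

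At a cone point, a path leaving in the half-plane $\{x>0\}$ of chart $b$ is sent to one leaving in the half-plane $\{y>0\}$ of chart $b$ or $b-1$. The choice depends only on $\epsilon$. The analogous statements hold for $T_\alpha^e$, with $x$ and $y$ exchanged.

Now let $w$ be as in \eqref{EQ:Word}. Its shears number $j-1$ and $j$ have the same sign $\epsilon$ exactly when $e_{j-1}e_j<0$, and then we may take $r=0$ at step $j$. So we define $r_0=1$ and
$$
r_j=\begin{cases}1/(|e_j|\lambda)&\text{if }j>1\text{ and }e_{j-1}e_j<0,\\ 1/(|e_j|\lambda-r_{j-1})&\text{otherwise.}\end{cases}
$$
Provided that the denominators are positive, $w$ sends gentle paths to $r_{2k}$-gentle paths and multiplies widths by at least $1/(r_1\cdots r_{2k})$. It also shifts the charts by an integer independent of $b$.

If $\lambda>2$, then $r_j\leq1/(\lambda-1)$ for all $j\geq1$. If $\lambda=2$, then $r_j\leq1$ for all $j$. Under the hypothesis of (2), some index has $|e_j|\geq2$ or $e_{j-1}e_j<0$. There $r_j\leq\frac12$, and all later terms are less than $1$. Thus $r_{2k}<1$ and $r_1\cdots r_{2k}<1$, and these inequalities persist for $\lambda$ slightly less than $2$. The same computation applies to $w^{-1}$ and steep paths.
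\end{proof}

Fix $\kappa\in(1,2]$, and put $\mu=1/\kappa$ and $t=(1-\mu)/4$.

\begin{lemma}\label{LEM:Cross}
Let $\sigma$ be a $\mu$-steep path through a point $(x_0,y_0)$ of chart $b$ with $\mu|y_0|<x_0<t$. Suppose that $\sigma$ continues for height at least $1$ on each side of this point. Then $\sigma$ has a subarc in $\Delta_b\cap\{0<x<1\}$ that joins the two diagonal sides of $\Delta_b$. The same holds for $\mu$-gentle paths and $\nabla_b$, with $x$ and $y$ exchanged.
\end{lemma}

\begin{proof}
We have $|y_0|<2t\leq\frac14$. The path stays in $\{x>0\}$ until it meets the $x$-axis, at a point $x_1\in(0,2t)$. From there $x\leq x_1+\mu|y|$ in both directions. So the path reaches each diagonal at a height $|y|\leq x_1/(1-\mu)<\frac12$, and until then $|y|<x<1$.
\end{proof}

A gentle path crosses each lift of $\beta$ at most once. Indeed, between two successive crossings it passes through one vertical edge or one cone point. In the first case, the two lifts pass through consecutive intersection points on a lift of $\alpha$, so they are distinct geodesics. In the second case, they carry two different sides of a lift of $D$, so again they are distinct. The claim follows because the lifts of $\beta$ are disjoint and each separates $\HH^2$.

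\begin{definition}\label{DEF:Rays}
A \emph{ray in sector $b$} is an infinite gentle path that leaves $\tilde p$ in $\Delta_b$ and has a tail that runs periodically over a closed path in $X$.
\end{definition}

This closed path crosses $\beta$ essentially. Hence the tail is translated by a hyperbolic element $\gamma\in\Gamma_X$, and the ray ends at the attracting fixed point of $\gamma$. The first lift of $\beta$ that it crosses is $\beta^b$, so its endpoint lies in $[\beta^b]$.

A block $g$ sends such a ray to a ray in sector $b+s(g)$ whose tail is translated by $g\gamma g^{-1}$. Therefore the action of $g$ on endpoints of rays is its action on $\partial\HH^2$.

\section{Proof of results}\label{SEC:Proofs}

\subsection{A criterion}
Suppose that $D$ is a $2m$-gon. Let $\cB$ be a set of lifts of mapping classes, all fixing $\infty$, and let $(F_b)_{b\in\Z}$ be compact intervals of $\R$. Consider the following conditions.
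\begin{itemize}
\item[(C1)] $\alpha^b_-\in F_b\subset[\beta^b]$ and $F_{b+m}=F_b+1$ for all $b$.
\item[(C2)] For each $g\in\cB$ there is $s(g)\in\Z$ such that $gF_b\subset F_{b+s(g)}$ for all $b$. We extend $s$ additively to products.
\item[(C3)] There is $N\geq1$ with the following property. For every product $w$ of $N$ elements of $\cB$ and every $b$, there is $\gamma\in\Gamma$ such that $\gamma w$ maps $F_b$ into one of the intervals $F_{b+s(w)}$, $F_{b+s(w)+1}$, and maps $F_{b-1}\cup\{\infty\}$ into the other.
\end{itemize}
By (C2), the property in (C3) also holds for longer products.

\begin{proposition}\label{PROP:Criterion}
Assume \textup{(C1)--(C3)} and put $C=mN$. Then $d(\ell_\beta,w\ell_\alpha)>k/C-1$ for every product $w$ of $k$ elements of $\cB$. Every element of $\cB$ is loxodromic of weight $m$, with stable translation length at least $1/C$.
\end{proposition}

\begin{proof}
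Let $F=\bigcup_bF_b$. We say that a geodesic has \emph{type $b$} if it has one endpoint in $F_b$ and the other in $F_{b+1}$.

\emph{Step 1: if $w$ is a product of $C$ elements of $\cB$, $\xi\in F$ and $\eta\in\R\setminus F$, then $w\xi$ crosses $\eta$.} Write $w=w_m\cdots w_1$, where each $w_j$ is a product of $N$ elements. Suppose $\xi\in F_b$, and put $b_j=b+s(w_j\cdots w_1)$. We claim that the image of $(\infty,\xi)$ under $w_j\cdots w_1$ has translates of the types $b_j,\dots,b_j+j-1$.

For $j=1$ this is (C3). In passing from $j$ to $j+1$, condition (C2) gives the types $b_{j+1},\dots,b_{j+1}+j-1$. Condition (C3), applied with the index $b_j+j$ to the translate of type $b_j+j-1$, gives the type $b_{j+1}+j$. This proves the claim.

So $(\infty,w\xi)$ has translates of $m$ consecutive types, and hence of every type. The point $\eta$ lies strictly between $F_a$ and $F_{a+1}$ for some $a$. A translate of type $a$ crosses $(\infty,\eta)$.

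\emph{Step 2: distance.} Let $w=g_1\cdots g_k$ and $U_j=g_1\cdots g_jF$. These sets decrease with $j$. By Step 1, every point of $U_{j+C}$ crosses every point of $\R\setminus U_j$.

Let $\eta_0,\dots,\eta_d\in\R$ represent the vertices of a geodesic from $\ell_\beta$ to $w\ell_\alpha$ in $L(S;p)$. Put $\eta_{d+1}=w\alpha^0_-\in U_k$. Consecutive points do not cross, by Lemma~\ref{LEM:Spirals}. Also $\eta_0\notin U_0$, because $\ell_\beta$ is a loop disjoint from $\beta$. By induction, $\eta_j\notin U_{jC}$ as long as $jC\leq k$. Hence $(d+1)C>k$.

In particular every $f\in\cB$ is loxodromic, with stable translation length at least $1/C$.

\emph{Step 3: the intervals shrink.} Fix $f\in\cB$. Since $m$ divides $s(f^C)$, we can compose $f^C$ with an integer translation to get a lift $\phi$ with $\phi F_b\subset F_b$ for all $b$. Let $q_k$ be the minimum over $b$ of the number of lifts $\delta$ of $\beta$ with $\phi^kF_b\subset[\delta]$. Then $q_0\geq1$.

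Given $b$, condition (C3) provides $\gamma\in\Gamma$ with $\gamma\phi F_b\subset F'$ and $\gamma\infty\in F''$, where $\{F',F''\}=\{F_b,F_{b+1}\}$. The element $\gamma'=\phi^k\gamma\phi^{-k}\in\Gamma$ maps $\phi^{k+1}F_b$ into $\phi^kF'$ and $\infty$ into $\phi^kF''$.

At least $q_k$ lifts $\delta$ have $\phi^kF'\subset[\delta]$, and at least $q_k$ have $\phi^kF''\subset[\delta]$. One family lies beneath $\beta^b$ and the other beneath $\beta^{b+1}$. So these lifts are all distinct, and each of them has $\phi^kF'$ and $\phi^kF''$ in opposite closed arcs of $\partial\HH^2$. Applying $\gamma'^{-1}$ shows that $q_{k+1}\geq2q_k$.

Thus $\bigcap_k\phi^kF_b$ lies in $[\delta]$ for infinitely many lifts $\delta$ of $\beta$, all beneath $\beta^b$. If this intersection were a non-degenerate interval, all these lifts would meet one compact vertical segment, contrary to local finiteness. So it is a single point $\xi_b$, and $\xi_{b+m}=\xi_b+1$.

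\emph{Step 4: weight.} We have $\xi_b=\lim_k\phi^k\alpha^b_-$. Since crossing is an open condition, Lemma~\ref{LEM:Spirals} shows that the points $\xi_b$ cross neither themselves nor each other.

Suppose that $\eta$ does not cross $\xi_b$. For every $k$, the point $\phi^{-k}\eta$ does not cross $\phi^{-k}\xi_b=\xi_b\in\phi F$. By Step 1, $\phi^{-k}\eta\in F$. Hence $\eta\in\bigcap_k\phi^kF=\{\xi_a:a\in\Z\}$.

So the points $\xi_0,\dots,\xi_{m-1}$ represent a whole component of the completed ray graph. It is finite, so it is not the main component, and it is a clique of $m$ distinct rays. It is $f$-invariant, because $\bigcap_k\phi^kF=\bigcap_kf^kF$. By Theorem~\ref{THM:BW}, $f$ has weight $m$.
\end{proof}

\subsection{Recurrence}
We return to the setting of Section~\ref{SEC:Flat}. Let $F_b$ be the smallest closed interval containing the endpoints of all rays in sector $b$.

\begin{proposition}\label{PROP:Recurrence}
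If $X$ has finite area, then for each $\kappa\in(1,2]$ the set of all $\kappa$-blocks satisfies \textup{(C1)--(C3)}.
\end{proposition}

\begin{proof}
We have seen that $F_b\subset[\beta^b]$, and clearly $F_{b+m}=F_b+1$. The path that follows the diagonal $y=x$ from $\tilde p$ to $\alpha^b$, and then follows $\alpha^b$ with $x$ increasing, is a ray in sector $b$. It ends at $\alpha^b_-$. This proves (C1). Blocks are increasing on $\R$, so (C2) follows from the discussion after Definition~\ref{DEF:Rays}. We prove (C3) in three steps.

\emph{Step 1: a return.} Consider the non-empty open set
$$
O=\{(x,y):\ \mu y<x<t,\ \ \mu x<y<t\},
$$
which lies in the first quadrant. Choose a closed square $Z$ and $\theta>0$ such that the closed $\theta$-neighbourhood of $Z$ lies in $O$. Let $Z_b$ be the copy of $Z$ in chart $b$. It projects injectively to $X$. Choose positive integers $k_0$ and $M$ with
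$$
\kappa^{k_0}\theta\geq1,\qquad M\cdot\mathrm{area}(Z)>\mathrm{area}(X),
$$
and put $N=Mk_0$.

Let $w=g_N\cdots g_1$ be a product of $\kappa$-blocks, let $w_k=g_k\cdots g_1$, and fix $b$. For $k=0,k_0,\dots,Mk_0$, consider the preimage under $w_k$ of the projection of $Z_{b+s(w_k)}$ to $X$. These sets all have the area of $Z$, so two of them meet, say for $k<l$. Put
$$
u=g_l\cdots g_{k+1},\qquad a=b+s(w_k),\qquad a'=b+s(w_l).
$$
Then there are $z\in Z_a$ and $\gamma\in\Gamma_X$ such that the map $\psi=\gamma u$ sends $z$ into $Z_{a'}$.

\emph{Step 2: rays pass by $\tilde p$.} Let $\sigma'$ be the vertical segment of length $2\theta$ centred at $\psi(z)$. Its preimage $\sigma=\psi^{-1}\sigma'$ is a $\mu$-steep arc through $z$. It has height at least $\kappa^{k_0}\theta\geq1$ on each side of $z$. By Lemma~\ref{LEM:Cross}, a subarc of $\sigma$ cuts across $\Delta_a$.

A ray $\rho$ in sector $a$ stays in $\Delta_a$ until $x=1$. So it crosses this subarc, and it does so from left to right. Consequently $\psi(\rho)$ crosses $\sigma'$, in a direction that does not depend on $\rho$.

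Let $\rho'$ be a ray in sector $a-1$ or $a+1$. Then $\rho'\cup\rho$ is a bi-infinite gentle path through $\tilde p$. Its image under $\psi$ is $\mu$-gentle, has infinite width in both directions, and passes through the copy of $O$ in chart $a'$. By Lemma~\ref{LEM:Cross}, the image has a subarc that cuts across $\nabla_{a'}$ from one diagonal to the other.

Delete this subarc, and join its two ends to $\tilde p$ along the diagonals. This produces a ray in sector $a'$ and a ray in sector $a'+1$. Which of the two has the endpoint of $\psi(\rho)$ is determined by the direction in which $\psi(\rho)$ crosses $\sigma'$. We can therefore write $\{F',F''\}=\{F_{a'},F_{a'+1}\}$ so that $\psi$ sends the endpoints of all rays in sector $a$ into $F'$, and the endpoints of all rays in sectors $a\pm1$ into $F''$.

\emph{Step 3: from endpoints to intervals.} Let $Y$ be a closed arc of $\partial\HH^2$. If $\psi$ sends both ends of $Y$ into $F'$ and some point outside $Y$ into $F''$, then $\psi Y\subset F'$. The same holds with $F'$ and $F''$ exchanged.

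Apply this first to the intervals of $\R$ that join two endpoints from sector $a$. Then apply it to the arcs through $\infty$ that join an endpoint from sector $a+1$ to one from sector $a-1$. Taking closures gives
$$
\psi F_a\subset F',\qquad\psi(F_{a-1}\cup\{\infty\})\subset F''.
$$
Finally, write $w=w'uw_k$. Then $w'\psi w_k=(w'\gamma w'^{-1})w$ and $w'\gamma w'^{-1}\in\Gamma$. Condition (C3) now follows from (C2), applied to $w_k$ and $w'$.
\end{proof}

\subsection{Proof of Theorem~\ref{THM:Tree}}
By Lemma~\ref{LEM:Spectral} we can choose $\lambda$ with $2<\lambda<\lambda_*$. Build $X$ from the function given by Lemma~\ref{LEM:Heights}, so that $X$ has finite area. By Lemma~\ref{LEM:Blocks}(1), all alternating words are $\kappa$-blocks for a single $\kappa$. An alternating word of length $2k$ is a product of $k$ of them, so Propositions~\ref{PROP:Recurrence} and~\ref{PROP:Criterion} give the inequality. They also show that every alternating word is loxodromic of weight $m$.

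Map the vertices $g\langle T_\alpha\rangle$ and $g\langle T_\beta\rangle$ of the Bass--Serre tree to $g\ell_\alpha$ and $g\ell_\beta$. This map is well defined, equivariant and Lipschitz. Any two vertices at distance $2k+1\geq3$ can be moved by the group to $\langle T_\beta\rangle$ and $w\langle T_\alpha\rangle$, where $w$ is an alternating word of length $2k$. So the inequality shows that the map is a quasi-isometric embedding.\qed

\subsection{Proof of Theorem~\ref{THM:Main}}
\emph{The region $D$ is not a polygon.} If $D$ is not compact, its interior contains a simple arc from $p$ that leaves every compact set. This arc defines a short ray. If $D$ is compact but not a disc, its interior contains a simple loop at $p$ that bounds no disc in $D$. This loop is essential in $S$, since a disc bounded by it could contain no curve of $\alpha\cup\beta$ and would therefore lie in $D$.

In either case we have a vertex of the main component that is fixed by all multitwists along $\alpha$ or $\beta$. By Theorem~\ref{THM:BW}, the group they generate has bounded orbits in $L(S;p)$. This proves (1).

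\emph{Loxodromic elements.} Now let $D$ be a $2m$-gon and let $\cG_p$ be infinite. Every word in $T_\alpha$ and $T_\beta$ is conjugate to a power of a generator or to an alternating word $w$. The generators fix $\ell_\alpha$ and $\ell_\beta$ respectively, so their powers are elliptic. If the pair is not exceptional, we have just shown that $w$ is loxodromic of weight $m$.

Suppose that the pair is exceptional and that the exponents of $w$ are neither all $1$ nor all $-1$. Take $\lambda<2\leq\lambda_*$ from Lemma~\ref{LEM:Blocks}(2). Lemma~\ref{LEM:Heights} gives a surface $X$ of finite area on which $w$ is a block. By Propositions~\ref{PROP:Recurrence} and~\ref{PROP:Criterion}, $w$ is loxodromic of weight $m$. The remaining alternating words are conjugate to powers of $T_\alpha T_\beta$.

\emph{The exceptional element.} Suppose again that the pair is exceptional, and build $X$ from the function $\h_0$ in \eqref{EQ:h0}. Then $\lambda_v=2$ for all $v$, so the shears are affine.

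For $k\geq1$, the edge $c_{k-1}c_k$ gives a unit square $Q_k$. The two rectangles of $c'$ and $c''$ together form a unit square $Q_0$. The cylinder of $c_k$ is $Q_k\cup Q_{k+1}$ for every $k\geq0$. By Lemma~\ref{LEM:Spectral}, the edge that cuts $Q_0$ in half is a loop $\ell$ based at $p$. The cone angle at $p$ is $2\pi$.

Let $\rho$ be a straight ray of slope $1$ issuing from $p$. It starts at the midpoint of a side of $Q_0$, and it crosses each square from the midpoint of one side to the midpoint of an adjacent side. So it visits $Q_0,Q_1,Q_2,\dots$ in this order, once each. It is therefore simple, proper in $S$ and disjoint from $\ell$. In particular it defines a short ray.

The derivative of $T_\alpha T_\beta$ is
$$
\begin{pmatrix}1&2\\0&1\end{pmatrix}\begin{pmatrix}1&0\\-2&1\end{pmatrix}=\begin{pmatrix}-3&2\\-2&1\end{pmatrix},
$$
which sends $(1,1)$ to $(-1,-1)$. Hence the affine map $(T_\alpha T_\beta)^2$ fixes $\rho$ pointwise. All the loops $(T_\alpha T_\beta)^{2k}\ell$ are then disjoint from $\rho$. By Theorem~\ref{THM:BW}, $T_\alpha T_\beta$ is elliptic.

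\emph{Freeness.} A non-trivial reduced word representing the identity is not loxodromic. So it would give a relation $T_\alpha^k=1$, $T_\beta^k=1$ or $(T_\alpha T_\beta)^k=1$ with $k>0$. Then, respectively, the loxodromic element $T_\alpha^{2k}T_\beta$, $T_\alpha T_\beta^{2k}$ or $T_\alpha(T_\alpha T_\beta)^k$ would equal a generator. This is impossible, since the generators are elliptic.\qed

\subsection{Proof of Corollary~\ref{COR:Question}}
If $\cG_p$ were finite, its curves and the finitely many regions adjacent to them would make up all of $S$, and $S$ would be of finite type. If $\cG_p$ were $D_\infty$, the regions adjacent to $c_1$ would contradict Lemma~\ref{LEM:Spectral}. So Theorem~\ref{THM:Main}(2) applies and the pair is not exceptional.\qed

\subsection{Proof of Theorem~\ref{THM:Penner}}
If $D$ is not a polygon, then $f$ is elliptic by the proof of Theorem~\ref{THM:Main}(1). Suppose that $D$ is a $2m$-gon. Lift each factor of $f$ so that it is the identity near $\infty$. We check (C1)--(C3) for $\cB=\{f\}$, with $s(f)=0$ and $N=2$.

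We use the standard fact that right twists move the boundary in one direction; compare \cite{HKM07}. Let $g$ be a factor along $\alpha$. Let $\tau_b$ be the generator of the stabilizer of $\alpha^b$ that translates towards $\alpha^b_-$. Then:
\begin{itemize}
\item $g$ fixes the points $\alpha^b_\pm$, and $g\xi\leq\xi$ for all $\xi\in\R$;
\item if $g$ twists the curve covered by $\alpha^b$, then $g\xi\leq\tau_b\xi$ for all $\xi\in[\alpha^b]$.
\end{itemize}
To see this, let $\xi$ be an endpoint of a lift of $\alpha$, and let $\delta_1,\dots,\delta_r$ be the lifts of $\alpha$ crossed by $(\infty,\xi)$, in order. Then $g\xi=\gamma_1\cdots\gamma_r\xi$, where $\gamma_j$ is a non-negative power of the primitive translation along $\delta_j$ that moves $[\delta_j]$ to the left. The power is the exponent of the corresponding curve. Both statements follow for such $\xi$, and these points are dense in $\R$. The factors along $\beta$ satisfy the mirror statements: they fix the points $\beta^b_\pm$ and move $\R$ to the right.

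Referring to \eqref{EQ:Order}, put
$$
F_b=[\alpha^b_-,\beta^b_+]\ \subset\ W_b=[\alpha^{b-1}_+,\beta^{b+1}_-].
$$
Every factor maps each $F_b$ and each $W_b$ into itself. So (C1) and (C2) hold.

The geodesics $\beta^b$ and $\beta^{b+1}$ are consecutive among the lifts of $\beta$ that cross $\alpha^b$. Hence $\tau_b\beta^{b+1}$ crosses $\alpha^b$ at or beyond $\beta^b$. So a factor that twists the curve covered by $\alpha^b$ maps $(-\infty,\beta^{b+1}_-]$ into $(-\infty,\beta^b_+]$. Every factor maps each of these two half-lines into itself. The mirror argument applies to the left endpoints, and we conclude that
\begin{equation}\label{EQ:Contract}
fW_b\subset F_b\qquad\text{for all }b.
\end{equation}

Now fix $b$ and write $f=f_2gf_1$, where the factor $g$ twists the curve covered by $\alpha^b$. The map $\tau_b^{-1}g$ fixes $\alpha^b_-$ and moves $[\alpha^b]$ weakly to the left. So $\tau_b^{-1}gf_1$ maps $F_b$ into itself.

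Next, $gf_1$ maps $F_{b-1}\cup\{\infty\}$ into itself. This set lies in the arc from $\beta^b_-$ through $\infty$ to $\alpha^b_+$. The geodesic $\tau_b^{-1}\beta^b$ crosses $\alpha^b$ at or beyond $\beta^{b+1}$, so $\tau_b^{-1}$ maps this arc into $[\alpha^b_+,\beta^{b+1}_+]\subset W_{b+1}$.

By \eqref{EQ:Contract}, the map $ff_2\tau_b^{-1}gf_1$ sends $F_b$ into $F_b$ and $F_{b-1}\cup\{\infty\}$ into $F_{b+1}$. It equals $\gamma f^2$, where $\gamma=(ff_2)\tau_b^{-1}(ff_2)^{-1}\in\Gamma$. This is (C3), and Proposition~\ref{PROP:Criterion} completes the proof.\qed

\end{document}
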